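\documentclass[10pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\U}{{\rm U}}
\newcommand{\Sy}{{\rm S}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\op}{{\rm op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\sym}{sym}
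\DeclareMathOperator{\gr}{gr}
\begin{document}
\title[Primitive ideals for Lie algebras of simple associative algebras]{Primitive ideals of ${\rm U}(\mathfrak g)$\\ for\\ the Lie algebras of simple associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $\fg$ be the simple Lie algebra of an arbitrary nonfinitary central simple associative algebra, with or without involution. We prove that the nonzero prime ideals of $\U(\fg)$ are the annihilators of the tensor powers of the natural modules, and we determine their inclusions and which of them are primitive. This completes the classification of nonzero primitive ideals for all simple complex Lie algebras of countable dimension with a nontrivial finite $\mathbb Z$-grading.

{\bf AMS Classification 2020:} 17B35, 17B60, 17B65, 16D60, 16R50.
\end{abstract}
\maketitle

\section{Background results}\label{Sback}

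For a finite-dimensional simple Lie algebra $\fg$, the primitive ideals of $\U(\fg)$ are known from the work of Duflo, Joseph, Barbasch and Vogan, see~\cite{Ja}. The theory rests on the centre of $\U(\fg)$, on highest weight modules and on noetherianity. An infinite-dimensional simple Lie algebra may offer none of these tools, and its primitive ideals have been classified only in special cases.

The best understood cases are direct limits of finite-dimensional simple Lie algebras. Their study goes back to A.~Zalesskii, whose model was the ideal theory of the group algebra of $S_\infty$. For the finitary Lie algebra $\mathfrak{sl}(\infty)$, I.~Penkov and A.~Petukhov classified the primitive ideals in~\cite{PP2} and computed the annihilators of simple highest weight modules in~\cite{PP3}. A.~Fadeev~\cite{Fa} classified the primitive ideals for $\mathfrak o(\infty)$ and $\mathfrak{sp}(\infty)$. For a nondiagonal direct limit, the augmentation ideal is the only nonzero proper ideal~\cite{PP1}. The remaining direct limits are the nonfinitary diagonal Lie algebras. Their ideals were described by A.~Zhilinskii~\cite{Zh}, and they have the following property, see~\cite{PP1}:

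{\it If $\fg$ is a nonfinitary diagonal Lie algebra, every proper quotient of $\U(\fg)$ is locally finite dimensional.}

In~\cite[Section~1]{PP3} Penkov and Petukhov raise the question whether such results hold for a wider class of infinite-dimensional Lie algebras. Progress so far has concerned Lie algebras of vector fields and loop algebras. Proper quotients of the enveloping algebra of the Witt algebra have polynomial growth~\cite{IS}. The corresponding Poisson spectrum is known~\cite{PS1}, and the orbit method produces primitive ideals~\cite{Ph}. The enveloping algebras of affine Lie algebras and of the Virasoro algebra become simple at nonzero central charge~\cite{BS,PT}. For loop algebras, Petukhov and S.~Sierra~\cite{PS2} proved that every nonzero ideal contains the kernel of a tensor power of the universal evaluation homomorphism.

There is another large family of simple Lie algebras, which directly generalizes the classical series. Let $R$ be a simple associative algebra. By theorems of I.~Herstein~\cite{He}, the Lie algebra $[R,R]$ is simple modulo its centre. If $R$ has an involution with skew elements $\fk$, the same is true for $[\fk,\fk]$. The only exceptions have small dimension over the centre.

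The finitary and the diagonal Lie algebras arise in this way from locally finite algebras $R$, see~\cite{Ba,BBZ}. But $R$ may also be a Weyl algebra, the algebra of differential operators on a smooth connected affine variety, a simple quantum torus, a Leavitt algebra, a division algebra, or a matrix algebra over any of these. By a theorem of E.~Zelmanov~\cite{Ze}, Herstein's construction accounts for essentially all infinite-dimensional simple Lie algebras with a nontrivial finite $\mathbb Z$-grading.

The isomorphisms between Herstein's Lie algebras are known from the theory of functional identities~\cite{BCM}. To our knowledge, the ideals of their enveloping algebras have been described only in the locally finite cases above. The proofs there use branching rules for finite-dimensional subalgebras, and so do not apply to a general $R$.

\section{The goal of this paper}\label{Sgoal}

We classify the prime ideals for all of Herstein's Lie algebras which are central and not finitary, over an algebraically closed field of characteristic zero. The algebra $R$ is not assumed to have a unit, idempotents, a grading or countable dimension.

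Let $\fl$ be $[R,R]$ or $[\fk,\fk]$, and let $\fg$ be its simple quotient. Let $V$ be the space $R$ with the action $x\cdot v=xv$ of $\fl$, and let $V_*$ be $R$ with the action $x\cdot v=-vx$. Our main result, Theorem~\ref{Tmain}, reads as follows.

{\it A prime ideal of $\U([R,R])$ which is not generated by central elements is the annihilator of $V^{\otimes a}\otimes V_*^{\otimes b}$ for a unique pair $(a,b)$. A nonzero prime ideal of $\U([\fk,\fk])$ is the annihilator of $V^{\otimes a}$ for a unique $a$.}

All these annihilators are primitive if $R$ is not a Jacobson radical ring, for instance if $R$ has a unit. We also give an exact criterion for primitivity and determine all inclusions. In contrast with the case of $\mathfrak{sl}(\infty)$, there is no rank and no Grassmann number, and of the two Young diagrams only the sizes remain.

The classification is derived from a statement about arbitrary ideals, see Theorems~\ref{Tpois} and~\ref{Tcof}. Let $I_m$ be the joint annihilator of the above tensor products with at most $m$ factors.

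{\it If an ideal $I$ of $\U(\fg)$ contains an element of degree $n\ge1$, then $I$ contains the image of $I_{n-1}^{2^n-1}$, and $\U(\fg)/I$ is spanned by products of at most $3(n-1)$ elements of $\fg$.}

When $\fg$ is locally finite, the second assertion implies that $\U(\fg)/I$ is locally finite dimensional. Thus the question of~\cite{PP3} has a positive answer for this whole class. The first assertion is a counterpart of the main theorem of~\cite{PS2}. In Section~\ref{Sex} we apply the results to Lie algebras with a finite grading, to Weyl algebras and to $W_{1+\infty}$.

The idea of the proof is that traceless tensors make sense for any $R$, once contraction is understood as multiplication in $R$. We show that every nonzero ideal contains a canonical space of traceless symmetric tensors, and then compute modulo this space. For finitary Lie algebras, traceless tensors are analysed by classical invariant theory, see~\cite{PSt}. Our substitute for invariant theory is Theorem~\ref{Tind}. It extends to tensor powers the linear independence lemma of W.~Martindale~\cite{Ma}, and its proof uses density arguments of the kind familiar from~\cite{BMM,BCM}. Reducing elements of an ideal by adjoint operators is also the method of~\cite{IS,PT}, with different operators.

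\section{Preliminaries}

\subsection{Notation}
The ground field $\F$ is algebraically closed of characteristic $0$. Ideals are two-sided unless stated otherwise. We fix a simple associative algebra $R$, possibly without unit. We assume that $R$ is {\it central}, i.e., all endomorphisms of the $R$-bimodule $R$ are scalar, and {\it nonfinitary}, i.e.,
\begin{equation}\label{Enf}\dim aRa=\infty\quad\text{for all }0\ne a\in R.\end{equation}
If $\dim aRa<\infty$ for one $a\neq0$, then $R=RaR$ gives $\dim bRb'<\infty$ for all $b,b'\in R$. So~(\ref{Enf}) holds for every infinite-dimensional simple algebra with unit.

We treat two cases together by means of an algebra with involution $(A,*)$.

--- In the {\it linear case}, $A=R\times R^\op$ and $(a,b)^*=(b,a)$.

--- In the {\it involutive case}, $A=R$ and $*$ is an $\F$-linear involution of $R$.

Let $\fk$ and $H$ be the spaces of skew and of symmetric elements of $A$, and let $Z(A)$ be the centre of $A$. Put
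$$\fl:=[\fk,\fk],\qquad\fz:=\fl\cap Z(A),\qquad\fg:=\fl/\fz,\qquad\U:=\U(\fl).$$
In the linear case, the first projection identifies $\fk$ with $R$ and $\fl$ with $[R,R]$. We have $\fz=0$, except in the linear case with $1\in[R,R]$, where $\fz=\F1$. By Herstein's theorems~\cite[Chapters~1,~2]{He}, the Lie algebra $\fg$ is simple, $\fl=[\fl,\fl]$, and $\fl$ generates the algebra $R$.

Call $t\in\fl$ {\it $d$-generic} if the images of $t,t^2,\dots,t^d$ in $R$ are linearly independent. We say {\it generic} when $d$ is larger than the degrees of all polynomials under consideration.

\begin{lemma}\label{Lgen}
a) A polynomial map on $\fl$ which vanishes on all $d$-generic elements is zero.

b) The algebra $A$ is generated by $\fl$.
\end{lemma}
\begin{proof}
a) By restriction to lines, it is enough to find one $d$-generic element. If there is none, $R$ satisfies the identity
$$\sum_{\tau\in S_d}{\rm sgn}(\tau)\,t^{\tau(1)}y_1t^{\tau(2)}\cdots y_{d-1}t^{\tau(d)}=0$$
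with $t=[x_1,x_2]$, respectively $t=[x_1-x_1^*,x_2-x_2^*]$. An algebra satisfying an identity with involution satisfies an ordinary polynomial identity~\cite{Am}, and a simple algebra with a polynomial identity is finite dimensional over its centre~\cite{Ro}. This contradicts~(\ref{Enf}).

b) Only the linear case needs proof. The subalgebra generated by $\fl$ projects onto both simple factors. If it is proper, it is the graph of an antiautomorphism $\phi$ of $R$ equal to $-1$ on $[R,R]$. For $t,x\in[R,R]$ the commutator $[t^2,x]$ is fixed by $\phi$, hence is zero. So $t^2$ is central for all $t\in[R,R]$, contrary to a).
\end{proof}

For $\theta=\sum a\otimes b$ and an element $x$ of a bimodule, write $\theta(x):=\sum axb$. By the Jacobson density theorem, if $c_1,\dots,c_k\in R$ are linearly independent, the values $\theta(c_i)\in R$ can be prescribed arbitrarily, with $\theta\in R\otimes R$. Consequently, in a left $R$-module with no nonzero vector killed by $R$,
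\begin{equation}\label{Eden}
\sum_ic_iyx_i=0\text{ for all }y\in R\quad\Longrightarrow\quad x_1=\dots=x_k=0.
\end{equation}

\subsection{Annihilators of tensor powers}
Let $\hat A:=\F1\oplus A$ be $A$ with a new unit adjoined, and put
$$E_m:=\hat A^{\otimes m},\qquad E_m^\circ:=A^{\otimes m},\qquad\Gamma_m:=(E_m^\circ)^{S_m}.$$
We call the $m$ tensor positions {\it legs}, and write $a_i$ for $a\in\hat A$ placed in the leg $i$. For a set $B$ of legs, let $\Delta_B:\U\to E_m$ be the homomorphism with $\Delta_B(x)=\sum_{i\in B}x_i$ for $x\in\fl$. If $B$ consists of all legs we write $\Delta_m$ or $\Delta$. Put $I_m:=\ker\Delta_m$. Applying the augmentation $\hat A\to\F$ in one leg, we see that $I_m\subset I_{m-1}$ and
\begin{equation}\label{Eaug}u\in I_{m-1}\iff\Delta_m(u)\in E_m^\circ.\end{equation}

A {\it colouring} $\chi$ assigns to each leg a simple factor of $A$. The algebra $E_m^\circ$ is the direct product of the corresponding simple algebras $E_\chi$.

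Let $R^\sharp$ be $R$ if $R$ has a unit, and $\F1\oplus R$ otherwise. Then $R^\sharp$ acts faithfully on $R$ on either side. Let $\Lambda$ be the set of pairs $\lambda=(a,b)$ of nonnegative integers, where $b=0$ in the involutive case. Put $|\lambda|:=a+b$ and
$$E_\lambda:=R^{\otimes a}\otimes(R^\op)^{\otimes b},\qquad E_\lambda^\sharp:=(R^\sharp)^{\otimes a}\otimes(R^{\sharp\,\op})^{\otimes b},\qquad\Gamma_\lambda:=(E_\lambda)^{S_a\times S_b}.$$
Thus $E_\lambda$ is one of the algebras $E_\chi$, and $\Gamma_m\cong\prod_{|\lambda|=m}\Gamma_\lambda$. Composing $\Delta_{|\lambda|}$ with the natural map $E_{|\lambda|}\to E_\lambda^\sharp$ we get $\Delta_\lambda:\U\to E_\lambda^\sharp$. Put
$$P_\lambda:=\ker\Delta_\lambda={\rm Ann}_\U(V^{\otimes a}\otimes V_*^{\otimes b}).$$
Since $\hat A$ acts faithfully on the direct sum of $A$ and the trivial module, we have
\begin{equation}\label{Eint}I_m=\bigcap_{|\lambda|\le m}P_\lambda.\end{equation}

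\begin{definition}\label{Dord}
We order $\Lambda$ as follows. If $R$ has no unit, $\mu\le\lambda$ means that both coordinates of $\lambda-\mu$ are nonnegative. If $R$ has a unit, $\mu\le\lambda$ means that $\lambda-\mu$ is a nonnegative integer multiple of $(1,1)$ in the linear case, and of $(2,0)$ in the involutive case.
\end{definition}

\begin{lemma}\label{Lord}If $\mu\le\lambda$, then $P_\lambda\subset P_\mu$.\end{lemma}
\begin{proof}
The ideal $P_{(1,1)}$, respectively $P_{(2,0)}$, kills the adjoint $\fl$-module $R^\sharp$, which contains the trivial module $\F1$. So it lies in the augmentation ideal $P_0$. If $R$ has no unit, then $\ker(\U\to R^\sharp)\subset P_0$, and likewise for $R^{\sharp\,\op}$. Finally, the annihilator of a tensor product depends only on the annihilators of the factors, and depends on them monotonically.
\end{proof}

\subsection{Contractions}\label{SScon}
Write $E=E_m$ and $E^\circ=E_m^\circ$. Two distinct legs $i,j$ make every left $E$-module into an $A$-bimodule by the rule $a\cdot x\cdot b:=a_i(b^*)_jx$. For the pair $p=\{i,j\}$, the action of $\fl$ through $\Delta_p$ is then the commutator action. Put
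$$\cL_p:=E\Delta_p(\fl),\qquad\cR_p:=\Delta_p(\fl)E,\qquad\cL:=\bigcap_p\cL_p,\qquad\cR:=\bigcap_p\cR_p.$$
For $m=2$, Lemma~\ref{Lgen}b) gives $E/\cL_p=\hat A\otimes_{\hat A}\hat A$, so $\cL_p$ is the annihilator of $1$ in the bimodule $\hat A$. For any $m$, both $\cL_p$ and $\cR_p$ contain all elements $a_i-(a^*)_j$. The antiautomorphism $*^{\otimes m}$ of $E$ interchanges $\cL_p$ and $\cR_p$. We use it to transfer definitions and statements between left and right modules.

A {\it matching} is a set $\pi$ of disjoint pairs of legs. The legs not used in $\pi$ are {\it free}. Put $\cL_\pi:=\sum_{p\in\pi}\cL_p$ and $\cR_\pi:=\sum_{p\in\pi}\cR_p$. We have $\Delta(\fl)\cR_p\subset\cR_p$. For a left $E$-module $Y$, the Lie algebra $\fl$ acts on $Y/\cR_\pi Y$ through the free legs alone. Hence
\begin{equation}\label{Efree}I_kY\subset\cR_\pi Y\quad\text{if $\pi$ has at most $k$ free legs.}\end{equation}

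We regard $A^{\otimes n}$ as an $E_{2n}$-module. Each of its $n$ factors, which we call {\it slots}, is an $A$-bimodule and so accounts for two legs. The pair formed by these two legs is a {\it loop}. Multiplication of one slot by another vanishes on $\cR_pA^{\otimes n}$, where $p$ consists of the right leg of the former and the left leg of the latter.

Let $W_n\subset S_{2n}$ be the stabilizer of the matching formed by the loops. It acts on $A^{\otimes n}$ by permuting the slots and by applying $y\mapsto-y^*$ in a slot. This is compatible with its action on $E_{2n}$. The invariants are the symmetric tensors in $\fk^{\otimes n}$, which we identify with $\Sy^n(\fk)$. The projection $\av:A^{\otimes n}\to\Sy^n(\fk)$ given by averaging commutes with $\Gamma_{2n}$ and with $\Delta(\U)$. We write $\sym:\Sy(\fk)\to\U(\fk)$ for symmetrization. An element of $\Sy^n(\fk)$ is {\it noncentral} if its image in $\Sy^n(\fk/(\fk\cap Z(A)))$ is nonzero.

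For a polynomial $a(\xi_1,\dots,\xi_m)$ and $t\in\fl$ we put $a(t):=a(t_1,\dots,t_m)\in E_m$. We will use the symmetric polynomial
$$D_m:=\xi_1\cdots\xi_m\prod_{i<j}(\xi_i+\xi_j),$$
for which $D_m(t)\in\Gamma_m\cap\cR\cap\cL$.

\section{Linear identities in modules over tensor powers}

In this section $E=E_m$. An $E$-module $X$ is {\it nondegenerate} if, for each leg $i$, no nonzero vector of $X$ is killed by all $a_i$ with $a\in A$.

\subsection{Links}
Let $p=\{i,j\}$. A {\it link} between $i$ and $j$ is a nonzero homomorphism $A\to X$ of $A$-bimodules, for the bimodule structure given by $i,j$. Let $X_p=X_{ij}$ be the sum of the images of all such links. It is an $E$-submodule, it does not depend on the order of $i,j$, and it is a semisimple $A$-bimodule. Hence any subquotient $N$ of $X_p$ satisfies $N=N_p$. As $R$ is central,
\begin{equation}\label{Eiso}X_{ij}\cong\bigoplus_{R'}R'\otimes\Hom_{A\text{-}A}(R',X),\end{equation}
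where $R'$ runs over the simple factors of $A$, and the other legs act on the second tensor factors.

We say that $x\in X$ is {\it supported} on a set $\Omega$ of pairs if $E^\circ x\subset\sum_{p\in\Omega}X_p$. The following observation will be used twice.
\begin{equation}\label{Esup}
\begin{minipage}{0.86\textwidth}
If $c_1,\dots,c_k\in A$, and every $\theta\in A\otimes A$ which kills all $c_h$ also kills $x$ when acting through the legs of $p$, then $x$ is supported on $\{p\}$.
\end{minipage}
\end{equation}
Indeed, $(A\otimes A)x$ is then a quotient of a subbimodule of $A^k$.

\begin{lemma}\label{Llink}
a) If $M$ is a left $A$-module and $M'$ is a right $A$-module, every bimodule homomorphism $A\to M\otimes M'$ is zero.

b) $X_{ij}\cap X_{ik}=0$ for distinct legs $i,j,k$.

c) Let $X$ be nondegenerate, and let $x\ne0$ be supported both on $\Omega$ and on $\Omega'$. Then $X_p\cap X_{p'}\ne0$ for some $p\in\Omega$, $p'\in\Omega'$.
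\end{lemma}
\begin{proof}
a) A nonzero homomorphism $\zeta$ is injective on some simple factor $R'$. Take $0\ne a\in R'$ and finite-dimensional subspaces $M_0,M_0'$ with $\zeta(a)\in M_0\otimes M_0'$. Then $\zeta(aya)=ay\zeta(a)=\zeta(a)ya$ lies in $(M\otimes M_0')\cap(M_0\otimes M')=M_0\otimes M_0'$ for all $y$. This contradicts~(\ref{Enf}).

b) By~(\ref{Eiso}) and a), there is no link between $i$ and $k$ in $X_{ij}$.

c) Let $N$ be a nonzero submodule of $X_{p_1}+\dots+X_{p_k}$. Take the least $h$ for which $N':=N\cap(X_{p_1}+\dots+X_{p_h})$ is nonzero. Then $N'$ embeds in a quotient of $X_{p_h}$, so $N'\subset X_{p_h}$. Apply this first to $N=E^\circ x$ and $\Omega$, and then to $N'$ and $\Omega'$.
\end{proof}

\begin{definition}
A nondegenerate module $X$ is {\it pure of type $(\chi,\pi)$} if each leg acts through the simple factor of $A$ prescribed by the colouring $\chi$, and the set $\pi=\{p\mid X_p\ne0\}$ is a matching.
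\end{definition}

By Lemma~\ref{Llink}, the left module $E_\lambda^\sharp$ is pure with $\pi=\emptyset$, and the summand $R^{\otimes n}$ of the $E_{2n}$-module $A^{\otimes n}$ is pure with $\pi$ the set of loops.

\begin{lemma}\label{Lpure}Every nondegenerate module embeds in a finite direct sum of pure modules.\end{lemma}
\begin{proof}
The injective hull of a nondegenerate module is nondegenerate, so let $X$ be injective. Given distinct $i,j,k$, write $X=X'\oplus X''$ where $X'$ is an injective hull of $X_{ij}$. Then $X''_{ij}=0$, and $X'_{ik}=0$ by Lemma~\ref{Llink}b). In the linear case, the submodules $R_iX$ and $(R^\op)_iX$ intersect trivially by nondegeneracy, and we separate them in the same way. The resulting vanishing conditions pass to direct summands. So finitely many such steps give pure summands.
\end{proof}

\subsection{Generalized linear maps}
Let $X$ be nondegenerate. Then $\mathcal H:=\Hom_\F(A,X)$ is a nondegenerate $E_{m+2}$-module, with two new legs $\ell,r$ acting by
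$$(a_\ell g)(y):=g(a^*y),\qquad(a_rg)(y):=g(ya).$$
For $x\in X$, the map $c\mapsto[y\mapsto(cy)_ix]$ is a bimodule homomorphism $A\to\mathcal H$ for the legs $i,\ell$. The map $c\mapsto[y\mapsto(cy^*)_ix]$ is one for the legs $i,r$. Therefore, for $c\in\hat A$,
\begin{equation}\label{Etype}
y\mapsto(cy)_ix\ \text{ is supported on }\{i\ell\},\qquad y\mapsto(cy^*)_ix\ \text{ is supported on }\{ir\}.
\end{equation}

\begin{lemma}\label{Lsplit}
Let $B$ be a set of legs, none of which is linked in $X$ with a leg outside $B$. Let $e_\alpha\in E$ and $v_\alpha\in X$. If $\sum e_\alpha\Delta(y)v_\alpha=0$ for all $y\in\fl$, then $\sum e_\alpha\Delta_B(y)v_\alpha=0$ for all $y\in\fl$.
\end{lemma}
\begin{proof}
Fix $x\in\fk$ and put $g(y):=\sum e_\alpha\Delta_B([x,y-y^*])v_\alpha$ for $y\in A$. It suffices to show that $g=0$. By~(\ref{Etype}), $g$ is supported on $\{i\ell,ir\mid i\in B\}$. By the hypothesis it is also supported on $\{j\ell,jr\mid j\notin B\}$. If $g\ne0$, Lemma~\ref{Llink}b),~c) gives $\mathcal H_{i\ell}\cap\mathcal H_{jr}\ne0$ for some $i,j$, exactly one of which lies in $B$.

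By~(\ref{Eiso}) there is then a nonzero map $\zeta:A\otimes A\to\mathcal H$ which is a bimodule homomorphism for $i,\ell$ in its first argument, and for $j,r$ in its second. Put $\tau(c,y,c'):=\zeta(c\otimes c'^*)(y)$. For $a,b\in\hat A$ we have
$$\tau(acb,y,c')=a_i\tau(c,by,c'),\qquad\tau(c,y,bc'a)=(a^*)_j\tau(c,yb,c').$$
So $\tau$ is a nonzero bimodule homomorphism $A\otimes_AA\otimes_AA\to X$ for the legs $i,j$. As $A^2=A$, the multiplication map $A\otimes_AA\otimes_AA\to A$ is surjective and its kernel is killed by $A$. By nondegeneracy $\tau$ factors through $A$. This is a link between $i$ and $j$, a contradiction.
\end{proof}

In the next lemma $m=2$, so $X$ is an $A$-bimodule. A map $A\to X$ is {\it generalized linear} if it is a finite sum of maps $y\mapsto ayx$ and $y\mapsto xyb$ with $a,b\in\hat A$, $x\in X$.

\begin{lemma}\label{Lgl}
Let $g$ be generalized linear. If $g$ is supported on $\{12\}$ or on $\{\ell r\}$, or if $g(\fl)=0$, then $g=0$.
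\end{lemma}
\begin{proof}
By~(\ref{Etype}), $g$ is supported on $\{1\ell,2r\}$. The first two assertions follow from Lemma~\ref{Llink}b),~c).

Let $g(\fl)=0$ and $x\in\fk$. Then $g([x,y])=g([x,y^*])$ for $y\in A$. As functions of $y$, the two sides are supported on $\{1\ell,2r\}$ and on $\{1r,2\ell\}$ respectively. So both vanish by Lemma~\ref{Llink}b),~c). The identity $[xx',y]=[x,x'y]+[x',yx]$ and Lemma~\ref{Lgen}b) now give $g([A,A])=0$. Hence $c\mapsto[y\mapsto g(c^*y)]$ is a bimodule homomorphism for the legs $\ell,r$, and its image contains all $a_\ell b_rg$ with $a,b\in A$. Thus $g$ is supported on $\{\ell r\}$, and $g=0$.
\end{proof}

\subsection{Linear independence}
\begin{theorem}\label{Tind}
Let $X$ be nondegenerate, and let $e_1,\dots,e_q\in E^\circ$ and $v_1,\dots,v_q\in X$ satisfy
\begin{equation}\label{Ehyp}\sum_\alpha e_\alpha\Delta(u)v_\alpha=0\quad\text{for all }u\in\U.\end{equation}

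a) If $X$ is pure of type $(\chi,\pi)$ and the images of the $e_\alpha$ in $E_\chi$ are linearly independent, then $\prod_{p\in\pi}\Delta_p(\fl)\,v_\alpha=0$ for all $\alpha$. For $\pi=\emptyset$ this means $v_\alpha=0$.

b) If the images of the $e_\alpha$ in $E_\chi$ are linearly independent for every $\chi$ with $E_\chi X\ne0$, then $\cL v_\alpha=0$ for all $\alpha$.
\end{theorem}
\begin{proof}
We prove a) in three steps.

{\it Step 1: $m=1$.} Here the claim follows from Lemma~\ref{Lgen}b) and~(\ref{Eden}).

{\it Step 2: $m=2$ and the two legs are linked.} Then $X$ is a bimodule over one simple factor $R'$ of $A$. Expand the $e_\alpha$ in a basis $\{a_h\otimes b_k\}$ of $R'\otimes R'$. Then~(\ref{Ehyp}) takes the form
$$\sum_{h,k}a_h(uv_{hk})b_k=0\quad\text{for all }u\in\U,$$
where the finitely many vectors $v_{hk}$ span the same space as the $v_\alpha$. The generalized linear map $y\mapsto\sum a_h[y,v_{hk}]b_k$ vanishes on $\fl$, so it is zero by Lemma~\ref{Lgl}. With $x_h:=\sum_kv_{hk}b_k$ this reads
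$$\sum_ha_hyx_h=\sum_{h,k}a_hv_{hk}yb_k\quad\text{for all }y\in A.$$
Let $\theta=\sum c\otimes c'$ kill all $b_k$. Replace $y$ by $yc$, multiply by $c'$ on the right, and sum. We get $\sum_ha_hy\theta(x_h)=0$, so $\theta(x_h)=0$ by~(\ref{Eden}).

For $y\in\fl$ the vectors $[y,v_{hk}]$ satisfy the same hypothesis as the $v_{hk}$. Hence each such $\theta$ kills
$$g_h(y):=\sum_k[y,v_{hk}]b_k$$
for $y\in\fl$, and then for all $y\in A$ by Lemma~\ref{Lgl}. By~(\ref{Esup}) the generalized linear map $g_h$ is supported on $\{12\}$, so it is zero. Thus $yx_h=\sum_kv_{hk}yb_k$ for all $y\in A$.

Fix $k$ and $b\in R'$. Choose $\theta$ which sends $b_k$ to $b$ and kills the other $b_{k'}$. The same substitution gives $y\theta(x_h)=v_{hk}yb$ for all $y$. Therefore $y'v_{hk}yb=y'y\theta(x_h)=v_{hk}y'yb$. By nondegeneracy $[y',v_{hk}]=0$ for all $y'\in A$, as required.

{\it Step 3: the general case.} Partition the legs into blocks $B_1,\dots,B_k$, namely the pairs of $\pi$ and the single free legs. Apply Lemma~\ref{Lsplit} to the elements $e_\alpha\Delta(u)$. It shows that the set of tuples $(v_\alpha)$ satisfying~(\ref{Ehyp}) is stable under each $\Delta_{B_i}(\fl)$. Hence
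$$\sum_\alpha e_\alpha\Delta_{B_1}(u_1)\cdots\Delta_{B_k}(u_k)v_\alpha=0\quad\text{for all }u_1,\dots,u_k\in\U.$$
After expanding the $e_\alpha$ as in Step 2, we may assume that they are distinct elements of a tensor product of bases, one basis for each block. Now apply Steps 1 and 2 to the blocks one after another. This gives $\Delta_{B_1}(\fl)\cdots\Delta_{B_k}(\fl)v_\alpha=0$. The factors coming from free legs can be dropped by nondegeneracy, and a) follows.

For b), we may change the $e_\alpha$ in the components $E_\chi$ which kill $X$, so as to make them independent in every component. By Lemma~\ref{Lpure} we may then assume that $X$ is pure. It remains to note that $\cL\subset\bigcap_{p\in\pi}\cL_p=E\prod_{p\in\pi}\Delta_p(\fl)$, because the pairs of $\pi$ are disjoint.
\end{proof}

\begin{corollary}\label{Cnv}
Let $a$ be a nonzero polynomial divisible by all its variables. If $f\in\Sy^n(\fk)$ is noncentral and $a$ has $2n$ variables, then $a(t)f\ne0$ for some generic $t$. If $0\ne d\in E_\lambda^\sharp$ and $a$ has $|\lambda|$ variables, then $d\,a(t)\ne0$ for some generic $t$.
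\end{corollary}
\begin{proof}
For $y\in\fl$, the commutator $[\Delta(y),a(t)]$ is the derivative of $a(t+s[y,t])$ at $s=0$. So the span of all $a(t)$ is stable under such commutators.

Suppose that $a(t)f=0$ for all generic $t$, hence for all $t$. Then $a(t)\Delta(u)f=0$ for all $t$ and $u$. For generic $t$ all components of $a(t)$ in the algebras $E_\chi$ are nonzero. Apply Theorem~\ref{Tind}a) to the component of $f$ in $R^{\otimes n}$. This component is killed by $\ad y_1\otimes\dots\otimes\ad y_n$ for all $y_i\in\fl$, so it vanishes in $(R/Z(R))^{\otimes n}$. This contradicts the choice of $f$. The second assertion is proved in the same way, using the right module $E_\lambda^\sharp$.
\end{proof}

\subsection{Distributivity}
For a set $\cF$ of matchings put $\cL(\cF):=\bigcap_{\pi\in\cF}\cL_\pi$ and $\cR(\cF):=\bigcap_{\pi\in\cF}\cR_\pi$.

\begin{proposition}\label{Pdist}
Let $\cF_1,\dots,\cF_q$ be sets of matchings, and let $\cF$ consist of the matchings which contain a member of every $\cF_k$. Then
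$$\cR(\cF)E^\circ\subset\cR(\cF_1)+\dots+\cR(\cF_q).$$
\end{proposition}
\begin{proof}
We prove the left version. The quotient of $E$ by the left ideal $\{e\mid E^\circ e\subset\sum\cL(\cF_k)\}$ is nondegenerate. By Lemma~\ref{Lpure} it suffices to prove the following: if $X$ is pure of type $(\chi,\pi)$ and $v\in X$ is killed by all $\cL(\cF_k)$, then $\cL(\cF)v=0$.

Suppose that $e\in E^\circ$, $ev\ne0$ and $p\notin\pi$. Write $e=\sum e_h\otimes e_h'$, with $e_h\in A\otimes A$ in the legs of $p$. Let $c_h\in A$ be the result of applying $e_h$ to $1\in\hat A$. Since $X_p=0$, by~(\ref{Esup}) some $\theta\in A\otimes A$ in the legs of $p$ kills all $c_h$ but not $ev$. Then $\theta e\in\cL_p$ and $\theta ev\ne0$. Repeating this for all $p\notin\pi$, we obtain for each $\sigma\subset\pi$ the implication
\begin{equation}\label{Eimp}
\Big(\bigcap_{p\notin\sigma}\cL_p\Big)v=0\quad\Longrightarrow\quad\Big(\bigcap_{p\in\pi\setminus\sigma}\cL_p\Big)v=0.
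\end{equation}
If $\sigma\notin\cF$, then for some $k$ every member of $\cF_k$ has a pair outside $\sigma$. So $\bigcap_{p\notin\sigma}\cL_p\subset\cL(\cF_k)$, and the hypothesis of~(\ref{Eimp}) holds.

For each $p\in\pi$ choose a vector space complement to the annihilator of $1\in\hat A$ in the corresponding factor $\hat A\otimes\hat A$ of $E$. This gives a decomposition $E=\bigoplus_{\sigma\subset\pi}E^\sigma$ such that $\cL_p=\bigoplus_{\sigma\not\ni p}E^\sigma$ for $p\in\pi$. If $\sigma\notin\cF$, then $E^\sigma v=0$ by~(\ref{Eimp}). If $\sigma\in\cF$, then an element of $\cL(\cF)$ lies in $\cL_\sigma$, so its component in $E^\sigma$ is zero. Hence $\cL(\cF)v=0$.
\end{proof}

\section{Traceless tensors in an ideal of $\U(\fl)$}

\begin{definition}
For $n\ge1$ put
$$G_n:=\av(\cR A^{\otimes n})=\Sy^n(\fk)\cap\cR A^{\otimes n},$$
where $\cR\subset E_{2n}$. The two expressions agree because $\cR$ is $S_{2n}$-stable.
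\end{definition}

Using the loops, we get $\cR A^{\otimes n}\subset[\fl,A]^{\otimes n}$. As $[\fl,H]\subset H$, the space $G_n$ is an $\fl$-submodule of $\Sy^n(\fl)$. We denote by $T_n$ the ideal of $\U$ generated by $\sym(G_n)$.

\begin{lemma}\label{LG}
a) $G_1=\fl$ and $G_n\subset G_j\otimes G_{n-j}$ for $0<j<n$. Hence $I_0=T_1\supset T_2\supset\cdots$.

b) For $g\in G_n$ we have $\Delta_{n-1}(\sym g)=0$ and $\Delta_n(\sym g)=n!\,g$. In particular $T_n\subset I_{n-1}$.

c) $D_{2n}(t)\Sy^n(\fk)\subset G_n$ for $t\in\fl$, and $G_n$ contains a noncentral element.
\end{lemma}
\begin{proof}
Part a) is immediate from the definition. For b), $\Delta_k(y_1\cdots y_n)$ is the sum over all ways to distribute $y_1,\dots,y_n$ among $k$ legs. If some leg receives more than one factor, then two slots are multiplied, and the corresponding term vanishes on $G_n$.

The inclusion in c) holds because $D_{2n}(t)\in\Gamma_{2n}\cap\cR$. Let $f$ be noncentral. By Corollary~\ref{Cnv}, $D_{2n}(t)^2f\ne0$ for some $t$. The operator $D_{2n}(t)$ kills every tensor with a central element in one slot. So $D_{2n}(t)f$ is noncentral.
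\end{proof}

\begin{lemma}\label{Lcond}
For each $m\ge1$ there are two nonempty linearly independent families $a_1,\dots,a_k$ and $b_1,\dots,b_k$ of symmetric polynomials in $m$ variables, divisible by all the variables, such that
$$\sum_ia_i(t)\,g\,b_i(t)\in\Delta_m(\U)\quad\text{for all }t\in\fl,\ g\in\Gamma_m.$$
\end{lemma}
\begin{proof}
Given $t$, let the variables $\xi_i$ and $\eta_i$ act on $A^{\otimes m}$ by left and right multiplication by $t$ in the slot $i$. Let $W_m$ act on $\F[\xi,\eta]$ by permuting $\xi_1,\dots,\xi_m,-\eta_1,\dots,-\eta_m$. This is compatible with its action on $A^{\otimes m}$. For $D:=D_{2m}(\xi,-\eta)$, Lemma~\ref{LG} gives $D\,\Sy^m(\fk)\subset G_m\subset\Delta_m(\U)$. The polynomial $h:=\xi_1+\dots+\xi_m$ acts as left multiplication by $\Delta_m(t)$, so it preserves $\Delta_m(\U)$.

Let $\varepsilon$ run over the subgroup $(\mathbb Z/2)^m$ of $W_m$ which fixes all slots. Put
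$$q(x):=\prod_\varepsilon(x-\varepsilon h),\qquad\frac{q(x)-q(y)}{x-y}=\sum_jx^jq_j(y).$$
The coefficients of the $q_j$ are $W_m$-invariant. For $g\in\Gamma_m$ the tensor $w_j:=\sum_\varepsilon\varepsilon(q_j(h)g)$ is $W_m$-invariant, so it lies in $\Sy^m(\fk)$. The roots $\varepsilon h$ of $q$ are distinct, and therefore
$$\sum_jh^jDw_j=D\sum_\varepsilon\Big(\sum_jh^jq_j(\varepsilon h)\Big)\varepsilon(g)=Dq'(h)g.$$
Thus the nonzero polynomial $F_0:=Dq'(h)$ maps $\Gamma_m$ into $\Delta_m(\U)$.

Let $F$ be the product of all translates of $F_0$ under $S_m\times S_m$, where the two factors permute the $\xi_i$ and the $\eta_i$ separately. The polynomial $F/F_0$ is invariant under the diagonal $S_m$, so it preserves $\Gamma_m$. Hence $F\Gamma_m\subset\Delta_m(\U)$. It remains to write $F=\sum a_i(\xi)b_i(\eta)$ with the least number of terms.
\end{proof}

\begin{lemma}\label{Ldense}
On any finite-dimensional subspace of $\Sy^n(\fk)$, any linear map to $\Sy^n(\fk)$ agrees with the action of an element of $\Gamma_{2n}$.
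\end{lemma}
\begin{proof}
Let $f_1,\dots,f_k\in\Sy^n(\fk)$ be linearly independent, and let $f_1',\dots,f_k'\in\Sy^n(\fk)$. Let ${\rm pr}$ be the projection of $A^{\otimes n}$ onto $R^{\otimes n}$. On $\Sy^n(\fk)$ the map $\av\circ{\rm pr}$ is the scalar $1$ or $2^{-n}$. In particular the ${\rm pr}f_i$ are linearly independent.

The $E_{2n}^\circ$-module $A^{\otimes n}$ is a direct sum of pairwise nonisomorphic simple modules with scalar endomorphisms. In each of them the linked pairs are exactly the loops. So $R^{\otimes n}$ does not occur in the twist of $A^{\otimes n}$ by a permutation $\tau\in S_{2n}\setminus W_n$. By the density theorem there is $e\in E_{2n}^\circ$ with $ef_i={\rm pr}f_i'$ and $\tau(e)f_i=0$ for all $i$ and all $\tau\notin W_n$. Then $\sum_{\tau\in S_{2n}}\tau(e)$ sends $f_i$ to $|W_n|\av({\rm pr}f_i')$.
\end{proof}

\begin{proposition}\label{Pmin}
Let $f_1,\dots,f_q\in\Sy^n(\fk)$, with $f_1$ noncentral. Let $\varphi_1,\dots,\varphi_q:\Sy^n(\fk)\to M$ be homomorphisms of $\fl$-modules such that $\sum_j\varphi_j(uf_j)=0$ for all $u\in I_{2n-1}$. Then $\varphi_1+\sum_{j>1}c_j\varphi_j$ vanishes on $G_n$ for some $c_j\in\F$.
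\end{proposition}
\begin{proof}
Take $a_i,b_i$ from Lemma~\ref{Lcond} with $m=2n$. By Corollary~\ref{Cnv} there is a generic $t$ with $b_1(t)f_1\ne0$. Choose a linear function $\gamma$ on $\Sy^n(\fk)$ with $\gamma(b_1(t)f_1)=1$, and put
$$\psi_i:=\sum_j\gamma(b_i(t)f_j)\,\varphi_j\circ\av\ \in\ \Hom_\F(A^{\otimes n},M).$$

Let $w\in\Sy^n(\fk)$. By Lemma~\ref{Ldense}, some $g\in\Gamma_{2n}$ acts on all the vectors $b_i(t)f_j$ as the map $f\mapsto\gamma(f)w$. By Lemma~\ref{Lcond} and~(\ref{Eaug}), $\sum a_i(t)gb_i(t)$ lies in $\Delta(I_{2n-1})$. So the hypothesis gives
$$\sum_i\psi_i\big(\Delta(u)a_i(t)w\big)=0\quad\text{for all }u\in\U.$$
This holds for all $w\in A^{\otimes n}$, since $\av$ commutes with $\Delta(u)a_i(t)$.

Thus $\sum_i\psi_i\Delta(u)a_i(t)=0$ in the nondegenerate right $E_{2n}$-module $\Hom_\F(A^{\otimes n},M)$. As $t$ is generic, the $a_i(t)$ are linearly independent in each $E_\chi$. The right version of Theorem~\ref{Tind}b) gives $\psi_1\cR=0$, which is the assertion.
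\end{proof}

Let $\delta$ be the coproduct of $\U$, and $u\mapsto\check u$ its antipode. Then $\ad(u)x=\sum u'x\check u''$ where $\delta(u)=\sum u'\otimes u''$.

\begin{corollary}\label{Cmin}
a) If $f\in\Sy^n(\fk)$ is noncentral, then $G_n\subset I_{2n-1}f$.

b) $T_n\subset I_{n-1}^k$ for all $k\ge1$.

c) Let $I$ be an ideal of $\U$ and $\fp:=I\cap\U(\fz)$. Filter $\U/\fp\U$ by giving $\fz$ degree $0$ and $\fl$ degree at most $1$. If $I/\fp\U$ contains a nonzero element of degree $n$, then $n\ge1$ and $\zeta T_n\subset I$ for some $\zeta\in\U(\fz)\setminus\fp$.
\end{corollary}
\begin{proof}
a) Apply Proposition~\ref{Pmin} to the projection onto $\Sy^n(\fk)/I_{2n-1}f$.

b) By a) and Lemma~\ref{LG}c), $G_n=I_{2n-1}G_n$. The ideal $I_{n-1}$ is stable under the antipode, because $\Delta(\check u)=\Delta(u)^*$. Also $\Delta_{2n-2}=(\Delta_{n-1}\otimes\Delta_{n-1})\delta$, so $\delta(I_{2n-1})\subset I_{n-1}\otimes\U+\U\otimes I_{n-1}$. Hence $\ad(I_{2n-1})$ maps $I_{n-1}^k$ into $I_{n-1}^{k+1}$. Now use induction on $k$.

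c) We have $n\geq1$ by the definition of $\fp$. Choose a complement $\fl'$ to $\fz$ in $\fl$. By the Poincar\'e--Birkhoff--Witt theorem, $I$ contains an element $\sum_j\zeta_j\sym(f_j+f_j')$, where the $\zeta_j\in\U(\fz)$ are linearly independent modulo $\fp$, $f_j\in\Sy^n(\fl')$, $f_1\ne0$, and the $f_j'$ have degree less than $n$. The ideal $I_{2n-1}$ kills $A^{\otimes k}$ for $k<n$, so it kills the $f_j'$. Therefore Proposition~\ref{Pmin} applies to the maps
$$\varphi_j:\Sy^n(\fk)\to\U(\fk)/I\U(\fk),\qquad\varphi_j(w):=\zeta_j\sym(w),$$
where $\fl$ acts by the adjoint action. We obtain $\zeta\sym(G_n)\subset I\U(\fk)\cap\U=I$ with $\zeta=\zeta_1+\sum_{j>1} c_j\zeta_j\notin\fp$.
\end{proof}

\section{The main result for Poisson ideals}

In this section we compute modulo the ideal $G_{N+1}\Sy(\fl)$ of $\Sy(\fl)$, for a fixed $N\ge0$. Fix $s\ge1$ and put $E=E_{2s}$. Let $\cF$ be the set of matchings $\pi$ of the legs of $A^{\otimes s}$ such that any $N+1$ slots contain both legs of some pair of $\pi$.

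For each set $S$ of $N+1$ slots, let $\cF_S$ consist of the matchings formed by a single pair inside $S$. Then $\av(\cR(\cF_S)A^{\otimes s})\subset G_{N+1}\Sy(\fk)$. Apply Proposition~\ref{Pdist} to the sets $\cF_S$. Since $E^\circ A^{\otimes s}=A^{\otimes s}$, and since $\Sy(\fk)$ is a polynomial ring over $\Sy(\fl)$, we get
\begin{equation}\label{EJ}\Sy^s(\fl)\cap\cR(\cF)A^{\otimes s}\subset G_{N+1}\Sy(\fl).\end{equation}

A matching defines a graph whose vertices are the slots and whose edges are the pairs. Its components are paths and cycles. Here an isolated vertex counts as a path, and a loop counts as a cycle. Each path has two free legs, and a cycle has none.

\begin{proposition}\label{Pnil}$\Sy^s(\fl)\subset G_{N+1}\Sy(\fl)$ for $s>3N$.\end{proposition}
\begin{proof}
A graph without loops, with more than $3N$ vertices, all of degree at most $2$, has $N+1$ pairwise nonadjacent vertices. So every $\pi\in\cF$ contains a loop. Hence $\cR(\cF)$ contains the product of the $\Delta_p(\fl)$ over all loops $p$. As $\fl=[\fl,\fl]$, we get $\fl^{\otimes s}\subset\cR(\cF)A^{\otimes s}$. Now use~(\ref{EJ}).
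\end{proof}

\begin{theorem}\label{Tpois}
If a Poisson ideal of $\Sy(\fg)$ contains an element of degree $n\ge1$, then it contains $\Sy^s(\fg)$ for all $s>3(n-1)$. If an ideal $I$ of $\U(\fg)$ contains an element of degree $n\ge1$, then $\U(\fg)=I+\U(\fg)_{\le3(n-1)}$.
\end{theorem}
\begin{proof}
Let $J\subset\Sy(\fl)$ be the preimage of the Poisson ideal. It contains an element of degree $n$ with noncentral leading term $f$. The lower terms are killed by $I_{2n-1}$, so $G_n\subset I_{2n-1}f\subset J$ by Corollary~\ref{Cmin}a). Proposition~\ref{Pnil} gives the first assertion. The second follows by applying the first to $\gr I$.
\end{proof}

In particular, the only prime Poisson ideals of $\Sy(\fg)$ are $0$ and the augmentation ideal. To distinguish the prime ideals of $\U$ we need finer information in the degrees $s\le3N$.

\begin{proposition}\label{Ptop}
Let $N\ge1$, and let $f\in\Sy^s(\fl)$ be the symbol of an element $u\in I_N\cap\U_{\le s}$. Then $I_{2N-1}^2f\subset G_{N+1}\Sy(\fl)$.
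\end{proposition}
\begin{proof}
{\it Step 1: the symbol satisfies a contraction identity.} Suppose that $N\le s\le2N$. Let $\kappa(f)\in A^{\otimes N}$ be obtained from $f$ by multiplying the slots $2i-1$ and $2i$, for $1\le i\le s-N$. As $f$ is symmetric, $\kappa(f)$ lies in $H^{\otimes(s-N)}\otimes\fk^{\otimes(2N-s)}$.

Consider the component of $\Delta_N(u)$ in this summand of $E_N=(\F\oplus H\oplus\fk)^{\otimes N}$. A product of elements of $\fl$ contributes to it only if each of the first $s-N$ legs receives at least two factors, and each other leg at least one. This requires $s$ factors. So the component is a positive integer multiple of $\kappa(f)$. Since $u\in I_N$, we get $\kappa(f)=0$.

{\it Step 2: one matching at a time.} Put $\tilde A:=A\otimes_AA$ and $Y:=\tilde A^{\otimes s}$. If $R$ has a unit, then $\tilde A=A$. In general the kernel of $\tilde A\to A$ is killed by $A$ on both sides. As $A^2=A$, this gives $A\otimes_A\tilde A\cong\tilde A\cong\tilde A\otimes_AA$, and so
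\begin{equation}\label{Efirm}E^\circ\otimes_EY\cong Y.\end{equation}
Lift $f$ to an element $\tilde f\in[\fl,\tilde A]^{\otimes s}\subset Y$. We claim that
\begin{equation}\label{Eone}I_{2N-1}\tilde f\subset\cR_\pi Y\quad\text{for every }\pi\in\cF.\end{equation}

Choosing one slot in each path, we see that $\pi\in\cF$ has at most $N$ paths, hence at most $2N$ free legs. If it has fewer free legs, (\ref{Eone}) follows from~(\ref{Efree}). If $\pi$ contains a loop, then already $\tilde f\in\cR_\pi Y$.

It remains to consider $\pi$ with exactly $N$ paths and no loop. A cycle, or a path with more than two vertices, would give $N+1$ pairwise nonadjacent slots. So the graph consists of $s-N$ disjoint edges and $2N-s$ isolated vertices. Using the involution to orient the slots, we identify $Y/\cR_\pi Y$ with $\tilde A^{\otimes N}$, as a module over the free legs. Since $f$ is $W_s$-invariant, the image of $\tilde f$ in $A^{\otimes N}$ is $\pm\kappa(f)=0$. The kernel of $\tilde A^{\otimes N}\to A^{\otimes N}$ is killed by $E_{2N}^\circ$, hence by $I_{2N-1}$, see~(\ref{Eaug}). This proves~(\ref{Eone}).

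{\it Step 3: all matchings together.} Let $\pi_1,\dots,\pi_q$ be the minimal members of $\cF$. Define a $(\U,E)$-bimodule $C$ by the exact sequence
$$0\to E/\cR(\cF)\to\bigoplus_kE/\cR_{\pi_k}\to C\to0.$$
Let $d\in I_{2N-1}$. A matching which contains two different $\pi_k$ has fewer than $2N$ free legs. By~(\ref{Efree}) and Proposition~\ref{Pdist},
$$\Delta(d)E^\circ\subset\cR_{\pi_k}+\bigcap_{j\ne k}\cR_{\pi_j}\quad\text{for every }k.$$
This means that the right $E$-module $dC$ is killed by $E^\circ$.

If $M$ is a right $E$-module killed by $E^\circ$, then $M\otimes_EY=0$ and $\Tor_1^E(M,Y)=0$. The first equality holds because $E^\circ Y=Y$. The second holds for free $E/E^\circ$-modules by~(\ref{Efirm}), and follows in general from the first by the long exact sequence. The action of $d$ on $\Tor_1^E(C,Y)$ factors through $\Tor_1^E(dC,Y)$, so it is zero. Now consider the exact sequence of $\U$-modules
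$$\Tor_1^E(C,Y)\to Y/\cR(\cF)Y\to\bigoplus_kY/\cR_{\pi_k}Y.$$
Together with~(\ref{Eone}) it gives $I_{2N-1}^2\tilde f\subset\cR(\cF)Y$. We project to $A^{\otimes s}$ and apply~(\ref{EJ}).
\end{proof}

\section{The main result}\label{Smain}

\subsection{Arbitrary ideals}
\begin{theorem}\label{Tcof}
For all $n\ge1$ we have $I_{n-1}^{2^n-1}\subset T_n\subset I_{n-1}$. If an ideal of $\U(\fg)$ contains an element of degree $n\ge1$, then it contains the image of $I_{n-1}^{2^n-1}$.
\end{theorem}
\begin{proof}
The second assertion follows from the first and Corollary~\ref{Cmin}c). We know that $T_1=I_0$ and $T_n\subset I_{n-1}$. By induction it is therefore enough to prove
\begin{equation}\label{Esand}T_NI_NT_N\subset T_{N+1}\quad\text{for }N\ge1.\end{equation}

Filter $M:=I_N/T_{N+1}$ by the images of $I_N\cap\U_{\le s}$. Every element of $G_{N+1}\Sy(\fl)\cap\Sy^s(\fl)$ is the symbol of an element of $T_{N+1}\cap\U_{\le s}$. By Proposition~\ref{Pnil}, the filtration reaches $M$ at $s=3N$. By Proposition~\ref{Ptop}, $\ad(I_{2N-1}^2)$ lowers the filtration. So a power of $\ad(I_{2N-1})$ kills $M$. By Corollary~\ref{Cmin}b), $\ad(T_{2N})M=0$.

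Let $\fa$ be the annihilator of $M$ in $\U\otimes\U$, for the action $(u\otimes u')x=ux\check u'$. This ideal contains $T_{N+1}\otimes\U$, $\U\otimes T_{N+1}$ and $\delta(T_{2N})$. Take a noncentral $g\in G_{2N}$. Then
$$\delta(\sym g)=\sum_{j=0}^{2N}\binom{2N}{j}(\sym\otimes\sym)(g^{(j)}),$$
where $g^{(j)}$ is $g$ regarded as an element of $G_j\otimes G_{2N-j}$, and $G_0=\F$. All terms with $j\ne N$ lie in $\fa$, hence so does the remaining term. Thus $g^{(N)}$ belongs to the $\fl\times\fl$-module
$$\mathfrak b:=\{w\in\Sy^N(\fl)\otimes\Sy^N(\fl)\mid(\sym\otimes\sym)(w)\in\fa\}.$$

Write $g^{(N)}=\sum f_j\otimes f_j'$, where the $f_j'$ belong to a basis of $\Sy^N(\fl)$ extending a basis of the kernel of $\Sy^N(\fl)\to\Sy^N(\fg)$. As $g$ is noncentral, we may assume that $f_1$ and $f_1'$ are noncentral. Apply Proposition~\ref{Pmin} to the maps $w\mapsto w\otimes f_j'$ with values in $(\Sy^N(\fk)\otimes\Sy^N(\fk))/\mathfrak b$, where $\fl$ acts on the first factor. We get $G_N\otimes f'\subset\mathfrak b$ for a noncentral element $f'=f_1'+\sum_{j>1}c_jf_j'$. By Corollary~\ref{Cmin}a), $G_N\otimes G_N\subset\mathfrak b$. This proves~(\ref{Esand}).
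\end{proof}

\subsection{The quotients $\U/P_\lambda$}
Fix $\lambda\ne0$ and put
$$m:=|\lambda|,\qquad B_\lambda:=\Delta_\lambda(\U)\cong\U/P_\lambda,\qquad Q_\lambda:=\Delta_\lambda\Big(\bigcap_{\mu<\lambda}P_\mu\Big).$$
If there is no $\mu<\lambda$, then $Q_\lambda=B_\lambda$. We regard $E_\lambda$ as an ideal both of $E_m$ and of $E_\lambda^\sharp$.

\begin{lemma}\label{Ltwo}
Let $\fa$ be an ideal of $B_\lambda$. Suppose that there is a nonzero tensor $\sum c_i\otimes c_i'\in\Gamma_\lambda\otimes\Gamma_\lambda$ with $\sum c_igc_i'\in\fa$ for all $g\in\Gamma_\lambda$. Then $\fa$ contains $\Gamma_\lambda\cap\cR E_\lambda\cL$. In particular $\fa\ne0$.
\end{lemma}
\begin{proof}
We may assume that both families $c_i$ and $c_i'$ are linearly independent. Let $\varphi:E_\lambda\to E_\lambda^\sharp/\fa$ be averaging over $S_a\times S_b$ followed by the projection, where $\lambda=(a,b)$. Then
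$$\sum_i\varphi\big(\Delta(u)c_i\,e\,c_i'\Delta(u')\big)=0\quad\text{for all }e\in E_\lambda,\ u,u'\in\U.$$
The space $\Hom_\F(E_\lambda,E_\lambda^\sharp/\fa)$ is a nondegenerate right $E_m$-module via left multiplication on the argument, and a nondegenerate left $E_m$-module via right multiplication.

Apply the right version of Theorem~\ref{Tind}b) to the vectors $e\mapsto\varphi(ec_i'\Delta(u'))$. It gives $\varphi(\rho ec_1'\Delta(u'))=0$ for all $\rho\in\cR$. Then apply Theorem~\ref{Tind}b) to the vector $e\mapsto\varphi(\rho e)$. It gives $\varphi(\cR E_\lambda\cL)=0$, as required. Finally, $\Gamma_\lambda\cap\cR E_\lambda\cL$ contains the component of $D_m(t)^3$ in $E_\lambda$, which is nonzero for generic $t$.
\end{proof}

\begin{proposition}\label{Pquot}
a) The ideal $P_\lambda$ is prime. It does not contain the intersection of the $P_\mu$ with $\mu\ne\lambda$, $|\mu|\le|\lambda|$.

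b) $\fm:=Q_\lambda\Gamma_\lambda Q_\lambda$ is the smallest nonzero ideal of $B_\lambda$, and it contains $Q_\lambda^3$.

c) The ideal $P_\lambda$ is primitive if and only if $E_\lambda$ is not a Jacobson radical ring. This is the case whenever $R$ is not a Jacobson radical ring.
\end{proposition}
\begin{proof}
a) Let $dB_\lambda d'=0$ with $d,d'\in B_\lambda$ and $d\ne0$. Choose $e\in E_\lambda$ with $ed\ne0$. Theorem~\ref{Tind}a), applied to $ed\,\Delta(u)d'=0$ in the module $E_\lambda^\sharp$, gives $d'=0$. So $P_\lambda$ is prime.

Take $a_i,b_i$ from Lemma~\ref{Lcond} and a generic $t$. By the last assertion of Lemma~\ref{Ltwo}, $\sum a_i(t)gb_i(t)\ne0$ for some $g$ in the direct factor $\Gamma_\lambda$ of $\Gamma_m$. This element of $\Gamma_\lambda$ equals $\Delta_m(u)$ for some $u\in\U$. Then $u\notin P_\lambda$, while $u\in P_\mu$ for all other $\mu$ with $|\mu|=m$. Also $u\in I_{m-1}$ by~(\ref{Eaug}).

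b) We have $Q_\lambda\subset\Gamma_\lambda$. This is clear if $R$ has a unit. Otherwise, apply the augmentation $R^\sharp\to\F$ in any one leg: this turns $\Delta_\lambda$ into some $\Delta_\mu$ with $\mu<\lambda$. Hence $\fm\supset Q_\lambda^3$, and $Q_\lambda^3\ne0$ by a).

Next we show that $Q_\lambda E_\lambda\subset\cR$. Let $p=\{i,j\}$. In the linear case, if $i$ and $j$ have the same colour, then $\cR_pE_\lambda=E_\lambda$, because $\cR_p$ contains all $c_i-(c^*)_j$ with $c\in A$. In all other cases $\U$ acts on $E_\lambda/\cR_pE_\lambda$ through $\Delta_\mu$, where $\mu=\lambda-(1,1)$, respectively $\mu=\lambda-(2,0)$. Since $\mu<\lambda$, we get $Q_\lambda E_\lambda\subset\cR_p$. Similarly $E_\lambda Q_\lambda\subset\cL$. As $E_\lambda=E_\lambda^3$, it follows that $\fm\subset\Gamma_\lambda\cap\cR E_\lambda\cL$.

Now let $\fa$ be an ideal of $B_\lambda$ and $0\ne d\in\fa$. By Corollary~\ref{Cnv}, the tensor $\sum d\,a_i(t)\otimes b_i(t)\in\Gamma_\lambda\otimes\Gamma_\lambda$ is nonzero for some generic $t$. By Lemma~\ref{Lcond} it satisfies the hypothesis of Lemma~\ref{Ltwo}. So $\fm\subset\fa$. In particular $\fm\subset B_\lambda$.

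c) The algebra $E_\lambda$ is simple, so its Jacobson radical $J(E_\lambda)$ is $0$ or $E_\lambda$. By a theorem of S.~Montgomery~\cite{Mo}, $J(S^G)=J(S)\cap S^G$ for a finite group $G$ acting on an algebra $S$ of characteristic zero. So $J(\Gamma_\lambda)$ is $0$ or $\Gamma_\lambda$ accordingly.

Let $J(\Gamma_\lambda)=0$, and suppose that $B_\lambda$ is not primitive. By b), every primitive ideal of $B_\lambda$ contains $\fm$. So $1-qgq'$ is invertible for all $q,q'\in Q_\lambda$ and $g\in\Gamma_\lambda$. Then $1-gq'q$ is invertible in $(E_\lambda^\sharp)^{S_a\times S_b}$ for all $g$, whence $\Gamma_\lambda q'q\subset J(\Gamma_\lambda)=0$. This gives $\fm^2=0$, contrary to a).

Let $J(\Gamma_\lambda)=\Gamma_\lambda$. For $x\in\fm$, the inverse of $1-x$ has the form $1+y$ with $y\in\Gamma_\lambda$, and $y=x+x^2+xyx\in\fm$. So $\fm\subset J(B_\lambda)$, and $B_\lambda$ is not primitive.

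Finally, if $J(R)=0$, then $R$ and $R^\op$ have simple modules. A tensor product of such modules contains a vector $v\ne0$ with $ev=v$ for some $e\in E_\lambda$. So $E_\lambda$ is not radical.
\end{proof}

\subsection{The classification}
\begin{theorem}\label{Tmain}
Let $R$ be a nonfinitary central simple algebra, and let $\fl$ be $[R,R]$, or $[\fk,\fk]$ for an $\F$-linear involution of $R$.

a) The prime ideals of $\U(\fl)$ are the ideals $\fp\U(\fl)$, where $\fp$ is a prime ideal of $\U(\fz)$, and the ideals $P_\lambda$, $\lambda\in\Lambda$. There are no repetitions in this list.

b) $P_\lambda\subset P_\mu$ if and only if $\mu\le\lambda$ in the order of Definition~\ref{Dord}.

c) $P_{(a,b)}$ is primitive if and only if $R^{\otimes a}\otimes(R^\op)^{\otimes b}$ is not a Jacobson radical ring. If $R$ is not a Jacobson radical ring, all $P_\lambda$ are primitive.

d) The nonzero prime ideals of $\U(\fg)$ are the ideals $P_\lambda$ if $\fz=0$, and the images of the ideals $P_{(a,a)}$ if $\fz\ne0$. Every quotient of $\U(\fg)$ by a nonzero ideal has finitely many prime ideals, and their intersection is nilpotent.
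\end{theorem}
\begin{proof}
We first show, by induction on $|\lambda|$, that a prime ideal $P\supset P_\lambda$ equals $P_\mu$ for some $\mu\le\lambda$. For $\lambda=0$ this holds because $P_0$ is maximal. If $\lambda\neq0$ and $P\ne P_\lambda$, then $P$ contains the cube of $\bigcap_{\nu<\lambda}P_\nu$ by Proposition~\ref{Pquot}b). So $P\supset P_\nu$ for some $\nu<\lambda$, and the induction hypothesis applies. The $P_\lambda$ are prime and pairwise distinct by Proposition~\ref{Pquot}a). Together with Lemma~\ref{Lord}, this proves b).

The rings $\U/\fp\U$ are domains by the Poincar\'e--Birkhoff--Witt theorem. No $\fp\U$ equals a $P_\lambda$, since $P_\lambda\supset T_{|\lambda|+1}$ and $G_{|\lambda|+1}$ contains a noncentral element. Let $P$ be any prime ideal, and put $\fp:=P\cap\U(\fz)$. If $P\ne\fp\U$, then $P\supset T_n$ for some $n$ by Corollary~\ref{Cmin}c). By Theorem~\ref{Tcof} we get $P\supset I_{n-1}$. By~(\ref{Eint}), $P$ contains some $P_\lambda$, and a) follows.

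Part c) is Proposition~\ref{Pquot}c), the case $\lambda=0$ being trivial. For d), note that $1\in[R,R]$ acts on $V^{\otimes a}\otimes V_*^{\otimes b}$ as the scalar $a-b$. The last assertion follows from Theorem~\ref{Tcof}, from~(\ref{Eint}) and from the first paragraph of this proof.
\end{proof}

\section{Examples}\label{Sex}

\subsection{}
Let $\F=\mathbb C$. Let $\mathfrak s$ be a simple Lie algebra of at most countable dimension with a grading $\mathfrak s=\bigoplus_{|i|\le k}\mathfrak s_i$ such that $\mathfrak s\ne\mathfrak s_0$. Its centroid is a field of at most countable dimension over $\mathbb C$, so it equals $\mathbb C$. Zelmanov's theorem~\cite{Ze} then leaves three possibilities:

--- $\mathfrak s$ is finite dimensional;

--- $\mathfrak s$ is the Tits--Kantor--Koecher algebra of the Jordan algebra of a symmetric bilinear form, which is a finitary orthogonal Lie algebra;

--- $\mathfrak s$ is the quotient of $[R,R]$ or $[\fk,\fk]$ by its centre, for a simple associative algebra $R$.

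In the last case the centroid of $R$, or its subfield fixed by the involution, embeds in the centroid of $\mathfrak s$. So $R$ is central. If~(\ref{Enf}) fails for some $a$, then $R$ acts faithfully on $Ra$ by operators of finite rank, and $\mathfrak s$ is finite dimensional or finitary. The simple finitary complex Lie algebras of countably infinite dimension are $\mathfrak{sl}(\infty)$, $\mathfrak o(\infty)$ and $\mathfrak{sp}(\infty)$, see~\cite{Ba}. We arrive at the following statement.

\begin{corollary}
Let $\mathfrak s$ be a simple complex Lie algebra of countably infinite dimension with a nontrivial finite $\mathbb Z$-grading. If $\mathfrak s$ is not one of $\mathfrak{sl}(\infty)$, $\mathfrak o(\infty)$, $\mathfrak{sp}(\infty)$, then the prime ideals and the nonzero primitive ideals of $\U(\mathfrak s)$ are given by Theorem~\ref{Tmain}.
\end{corollary}

The three exceptions are the algebras treated in~\cite{PP2,Fa}.

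\subsection{}
Let $R$ be a nonfinitary direct limit of matrix algebras. Then $\fg$ is a diagonal Lie algebra, and Theorem~\ref{Tmain} describes the prime ideals among those classified in~\cite{Zh}.

Now let $R$ be any nonfinitary central simple algebra without unit, and let $\fg=[R,R]$. The nonzero prime ideals of the group algebra $\F[S_\infty]$ correspond to the rectangular Young diagrams with more than one box, a larger diagram giving a smaller ideal~\cite{FL}. Send $P_{(a,b)}$ to the $(a+1)\times(b+1)$ rectangle. By Theorem~\ref{Tmain}, this identifies the prime spectrum of $\U(\fg)$, with the augmentation ideal removed, with the prime spectrum of $\F[S_\infty]$ as an ordered set. In this sense Zalesskii's analogy is exact for these Lie algebras.

\subsection{}\label{SSweyl}
Let $R$ be a Weyl algebra, or the algebra $\F[x^{\pm1},\partial]$. Then $\fl=[R,R]=R$. Write $z$ for the unit of $R$, regarded as an element of $\fl\subset\U(\fl)$. By Theorem~\ref{Tmain},
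$$\U(\fl)/(z-h)\text{ is simple}\iff h\notin\mathbb Z.$$
For an integer $h\ge0$, the nonzero prime ideals of $\U(\fl)/(z-h)$ are the images of the chain of primitive ideals
$$P_{(h,0)}\supset P_{(h+1,1)}\supset P_{(h+2,2)}\supset\cdots.$$
By Proposition~\ref{Pquot}b), the unique simple quotient is $(R^{\otimes h})^{S_h}$. For $h<0$ the two indices are interchanged.

\subsection{}
The Lie algebra $W_{1+\infty}$ is the central extension of $\fl=\F[x^{\pm1},\partial]$ by an element $C$, see~\cite{KR}. The element $z$ remains central in it. With a suitable normalization, the elements $p_k:=x^k$ and $q_k:=x^{-k}$, $k\ge1$, span with $C$ a Heisenberg algebra in which $[p_k,q_l]=k\delta_{kl}C$. Put
$$B_{c,h}:=\U(W_{1+\infty})/(C-c,\,z-h).$$

\begin{corollary}
The algebra $B_{c,h}$ is simple unless $c=0$ and $h\in\mathbb Z$.
\end{corollary}
\begin{proof}
For $c=0$ see Subsection~\ref{SSweyl}. For $c\ne0$ we use a large commutative subalgebra, as is done for affine Lie algebras in~\cite{BS}. Let $I$ be a nonzero proper ideal of $B_{c,h}$. We have $\gr B_{c,h}=\Sy(\fg)$. By Theorem~\ref{Tpois}, the adjoint $\fl$-module $B_{c,h}/I$ has a finite filtration whose factors are quotients of $\Sy^0(\fg),\dots,\Sy^s(\fg)$, for some $s$. So it is killed by $I_{2s}^{s+1}$.

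The homomorphism $\Delta_{2s}$ maps the polynomial ring $\F[p_1,p_2,\dots]\subset\U(\fl)$ into a finitely generated commutative algebra. Hence $I_{2s}$ contains a nonzero element of this polynomial ring, and so does $I_{2s}^{s+1}$. Call the latter element $u$.

The $p_k$ and $q_k$ generate in $B_{c,h}$ a Weyl algebra in infinitely many variables. It is simple, so it embeds in $B_{c,h}/I$. On its subalgebra $\F[q_1,q_2,\dots]$, the operator $\ad(u)$ is a nonzero differential operator with constant coefficients. This is a contradiction.
\end{proof}

Over $\mathbb C$, the elements $C$ and $z$ act by scalars on every simple module. So the annihilator of any simple $W_{1+\infty}$-module is either an ideal $(C-c,\,z-h)$ or the preimage of one of the ideals $P_{(a,b)}$.

\end{document}
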